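\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\sR}{\mathscr{R}}

\begin{document}

\title{\bfseries A Short Proof that the Regular C*-algebra of an
Integral Domain is Purely Infinite and Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuntz and Li proved that the universal C*-algebra of an integral domain
with finite quotients, other than a field, is purely infinite and simple.
We give a short proof from the defining relations. One explicit net of
isometries compresses every element to a scalar in the limit. Hence the
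elements through which the identity does not factor form an ideal
invariant under all automorphisms, and a single averaging shows that this
ideal is zero. The crossed product description of the stabilization
follows.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{CuLi}, extending the case $R=\mathbb{Z}$ treated in \cite{Cun1},
Cuntz and Li attached a C*-algebra $\fA[R]$ to every integral domain $R$
which has finite quotients and is not a field. Their main theorem
(\cite{CuLi}, Theorem 1) says that $\fA[R]$ is purely infinite and simple.
From it they deduced that the stabilization of $\fA[R]$ is a crossed
product by the $ax+b$-group over the quotient field.

Their proof starts from a commutative diagonal subalgebra and a normal form
for products of generators. Two successive group actions then yield a
faithful conditional expectation onto the diagonal. Finally, for each
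element of a dense subalgebra, they solve a system of congruences and
non-congruences to find small projections which implement the expectation
on that element. The same scheme is used in \cite{Li} for more general
rings and, in a condensed form, in \cite{CuVe} for a single endomorphism
of an abelian group (see also the earlier paper \cite{Hir}).

The other proofs known to us are dynamical. They identify the universal
algebra with a partial crossed product (\cite{BoEx}, \cite{GiSi}) or with
a corner of a crossed product (\cite{KLQ}). They then check minimality,
topological freeness and, for pure infiniteness, a contraction or
paradoxicality property, and conclude by amenability and general theorems
on reduced crossed products. Groupoid models for much wider classes of
algebras are developed in \cite{Sun} and \cite{BrLi}.

In the present paper we give a proof which needs no diagonal subalgebra,
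no second group action, no projections adapted to a given element and no
dynamical model. We observe that, for the isometries $t_m=s_mu^1s_m$, the
net $t_m^*xt_m$ converges in norm to a scalar for \emph{every}
$x\in\fA[R]$. It follows at once that the elements $x$ for which $axb=1$
has no solution form a closed ideal. By its very definition this ideal is
invariant under all automorphisms, which makes it easy to see that it
vanishes. Besides elementary C*-algebra theory, we use only Fourier
analysis on compact abelian groups.

Several ingredients have a history. Compressing by an isometry to reach an
invertible element, and averaging over a gauge action, go back to
\cite{Cun2} (see also \cite{Dav}, V.4). The matrix algebras in Lemma
\ref{isometric} are those of \cite{Cun1} and \cite{CuLi}. Our limit
formula is an explicit instance of excision of a state in the sense of
\cite{AAP}, and compressions by powers of one isometry are used for the
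$2$-adic ring C*-algebra in \cite{ACR}. The set of elements through which
the identity does not factor is borrowed from Banach space theory
\cite{DoJo}. What we add is the net $(t_m)$ and the resulting reduction to
an invariant ideal. No result of these papers is used in the proofs.

For completeness, we also derive the crossed product description
(\cite{CuLi}, Theorem 2). Here we follow the outline of the original
argument.

\section{The Universal C*-algebra}

We fix an integral domain $R$ with quotient field $Q(R)$ and write
$R^\times=R\setminus\{0\}$. As in \cite{CuLi}, the only assumptions are
that $R$ is not a field and that $R/(m)$ is finite for all
$m\in R^\times$. In particular, $R$ may be uncountable.

\begin{defi}[\cite{CuLi}]
The C*-algebra $\fA=\fA[R]$ is universal for isometries $s_m$
($m\in R^\times$) and unitaries $u^n$ ($n\in R$) subject to
\begin{itemize}
\item[(i)] $s_ks_m=s_{km}$,
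\item[(ii)] $u^lu^n=u^{l+n}$,
\item[(iii)] $s_mu^n=u^{mn}s_m$,
\item[(iv)] $\sum_{n+(m)\in R/(m)}u^ns_ms_m^*u^{-n}=1$.
\end{itemize}
\end{defi}

The first two relations force $s_1=u^0=1$. By (ii) and (iii), each summand
in (iv) depends only on the coset $n+(m)$. The operators
$S_m\xi_r=\xi_{mr}$ and $U^n\xi_r=\xi_{n+r}$ on $\ell^2(R)$ satisfy the
relations and define the regular representation. It shows that $\fA$ is
neither $0$ nor $\mathbb{C}$.

\section{The Inner Structure}

\subsection{Preparations}

All our computations rest on the formula
\begin{equation}\label{basic}
s_m^*u^cs_m=
\begin{cases}
u^{c/m} & \text{if } c\in(m),\\
0 & \text{if } c\notin(m).
\end{cases}
\end{equation}
The first case follows from (iii). In the second, $s_ms_m^*$ and
$u^cs_ms_m^*u^{-c}$ are different summands in (iv), and projections with
sum $1$ are mutually orthogonal.

We direct $R^\times$ by divisibility, so that ``for large $m$'' means
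``for all non-zero multiples $m$ of some element of $R^\times$''. If
$c\neq0$ and $r\in R^\times$ is not a unit, then no multiple of $cr$
divides $c$. Since $R$ is not a field, we obtain
\begin{equation}\label{vanish}
c\neq0\quad\Longrightarrow\quad s_m^*u^cs_m=0\ \text{ for large } m.
\end{equation}

A \emph{word} is a finite string of letters $u^n$, $s_m$, $s_m^*$. We use
the same symbol for a word and for its product in $\fA$; these products
span a dense subspace. A word has \emph{type} $(k,l)$ if $k$ is the product
of the indices of its letters $s_m$, and $l$ is the product of the indices
of its letters $s_m^*$. It is \emph{balanced} if $k=l$.

\begin{lemma}\label{word}
If $w$ is a word of type $(k,l)$, then $ws_l=0$ or $ws_l=u^cs_k$ for some
$c\in R$.
\end{lemma}

\begin{proof}
This holds for the empty word, and we add letters on the left. If
$ws_l=u^cs_k$, then
\[
(u^nw)s_l=u^{n+c}s_k,\qquad
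(s_mw)s_l=u^{mc}s_{mk},\qquad
(s_m^*w)s_{lm}=(s_m^*u^cs_m)s_k,
\]
and \eqref{basic} applies to the last expression. If $ws_l=0$, all three
left-hand sides vanish.
\end{proof}

\subsection{A Net of Isometries}

Consider the isometries
\[
t_m=s_mu^1s_m\qquad(m\in R^\times).
\]
To explain this choice, think of a word as a partially defined affine map
of $R$. For large $m$, compression by $s_m$ kills the word unless it fixes
$0$, and compression by $u^1s_m$ kills it unless it fixes $1$. The only
affine map fixing both points is the identity.

\begin{proposition}\label{limit}
There is a state $\omega$ on $\fA$ such that
\[
\lim_m\,\lVert t_m^*xt_m-\omega(x)1\rVert=0\qquad\text{for all } x\in\fA.
\]
It satisfies $\omega(u^c)=0$ for $c\neq0$.
\end{proposition}

\begin{proof}
The maps $x\mapsto t_m^*xt_m$ are unital positive contractions, so it
suffices to prove convergence to a scalar for a word $w$. Let $(k,l)$ be
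its type and let $m=ln$ with $n\in R^\times$. If $ws_l=0$, then $wt_m=0$.
Otherwise $ws_l=u^cs_k$ by Lemma \ref{word}, and
\[
s_m^*ws_m=s_l^*(s_n^*u^cs_n)s_k.
\]
If $c\neq0$, this vanishes for large $m$ by \eqref{vanish}, and hence so
does $t_m^*wt_m$. This case includes the last assertion. If $c=0$, then
$s_m^*ws_m=s_l^*s_k$, so that
\[
t_m^*wt_m=(s_lu^1s_m)^*(s_ku^1s_m)=s_l^*(s_m^*u^{k-l}s_m)s_k.
\]
For $k=l$ this equals $1$. For $k\neq l$ it vanishes for large $m$, again
by \eqref{vanish}.
\end{proof}

\begin{proposition}\label{ideal}
The set
\[
J=\{x\in\fA : axb\neq1\text{ for all } a,b\in\fA\}
\]
is a closed two-sided ideal on which $\omega$ vanishes. It is invariant
under every automorphism of $\fA$.
\end{proposition}

\begin{proof}
Invariance is clear from the definition. The rest follows once we show
\[
J=\{x\in\fA : \omega(axb)=0\text{ for all } a,b\in\fA\}.
\]
If $axb=1$, then $\omega(axb)=1$. Conversely, if $\omega(axb)\neq0$, then
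$z=t_m^*axbt_m$ is invertible for large $m$ by Proposition \ref{limit},
and $(z^{-1}t_m^*a)\,x\,(bt_m)=1$.
\end{proof}

\subsection{Pure Infiniteness and Simplicity}

We have to show that $J=0$. Let $\fF$ be the closed linear span of the
balanced words.

\begin{lemma}\label{isometric}
We have $J\cap\fF=0$.
\end{lemma}

\begin{proof}
First consider $\fC=C^*(\{u^n : n\in R\})$. With $H=(R,+)$, relation (ii)
gives a surjection $\rho\colon C(\hat H)\cong C^*(H)\to\fC$. As
$\omega(u^n)=\delta_{n,0}$, the state $\omega\circ\rho$ is the Haar
integral. So if $\rho(f)\in J$, then
$\int|f|^2=\omega(\rho(f)^*\rho(f))=0$ and $f=0$. Thus $J\cap\fC=0$.

Now fix $m\in R^\times$ and put $v_i=u^is_m$, where $i$ runs through
representatives of $R/(m)$. Since $\sum_iv_iv_i^*=1$, the closed
self-adjoint subspace
\[
\fF_m=\{z\in\fA : v_i^*zv_j\in\fC\text{ for all } i,j\}
\]
is closed under multiplication. If $z\in J\cap\fF_m$, then every
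$v_i^*zv_j$ lies in $J\cap\fC=0$, whence
$z=\sum_{i,j}v_i(v_i^*zv_j)v_j^*=0$. So the quotient map $\fA\to\fA/J$ is
injective, and therefore isometric, on the C*-algebra $\fF_m$.

A word $w$ of type $(l,l)$ belongs to $\fF_m$ whenever $l$ divides $m$.
Indeed, Lemma \ref{word} for the word $u^{-i}wu^j$, multiplied on the right
by $s_{m/l}$, shows that $u^{-i}wu^js_m$ is $0$ or of the form $u^cs_m$.
Hence $v_i^*wv_j\in\fC$ by \eqref{basic}. Consequently every linear
combination of balanced words lies in some $\fF_m$. By continuity, the
quotient map is isometric on $\fF$.
\end{proof}

\begin{theorem}[Cuntz--Li]\label{main}
For every non-zero $x\in\fA[R]$ there exist $a,b\in\fA[R]$ such that
$axb=1$. In other words, $\fA[R]$ is purely infinite and simple.
\end{theorem}

\begin{proof}
Let $\hat G$ be the compact dual of the discrete group $G=Q(R)^\times$. By
universality, each $\chi\in\hat G$ defines an automorphism $\alpha_\chi$
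of $\fA$ with $\alpha_\chi(s_m)=\chi(m)s_m$ and $\alpha_\chi(u^n)=u^n$. It
multiplies a word of type $(k,l)$ by $\chi(k/l)$. Hence
$\chi\mapsto\alpha_\chi(y)$ is norm continuous for every $y\in\fA$, and the
contraction
\[
E(y)=\int_{\hat G}\alpha_\chi(y)\,d\chi
\]
fixes the balanced words and annihilates all others. In particular,
$E(\fA)\subset\fF$.

Let $x\in J$. As $J$ is a closed invariant ideal, $E(x^*x)$ lies in
$J\cap\fF=0$. For any state $\varphi$, the continuous non-negative function
$\chi\mapsto\varphi(\alpha_\chi(x^*x))$ thus has integral zero, so it
vanishes identically. At the trivial character this gives
$\varphi(x^*x)=0$. Therefore $x=0$.
\end{proof}

\begin{remark}
Every unital homomorphism from $\fA[R]$ to a non-zero C*-algebra is thus
injective. This applies in particular to the regular representation on
$\ell^2(R)$.
\end{remark}

\section{The Stabilization as a Crossed Product}

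\subsection{The Finite Adele Space}

Let $\hat R=\varprojlim R/(m)$, a compact ring in which $R$ is dense. The
kernel of $\hat R\to R/(m)$ is open and closed and meets $R$ in $(m)$. It
is therefore the closure of $(m)$, which is $m\hat R$ by compactness. So
the sets $n+m\hat R$, for $n+(m)\in R/(m)$, form a partition of $\hat R$
into compact open sets.

Multiplication by $m\in R^\times$ is injective on $\hat R$. Indeed, if
$mx=0$ and $r\in R$ represents $x$ modulo $km$, then $mr\in(km)$, so
$r\in(k)$ and $x$ vanishes modulo $k$. The inductive limit of copies of
$\hat R$ under these multiplications is thus a locally compact space
\[
\sR=\bigcup_{m\in R^\times}m^{-1}\hat R
\]
in which each $m^{-1}\hat R$ is compact and open. The discrete group
$P_{Q(R)}$ of maps $x\mapsto ax+b$, with $a\in Q(R)^\times$ and
$b\in Q(R)$, acts on $\sR$ by homeomorphisms.

A continuous function with compact support in $\sR$ is supported in some
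$m^{-1}\hat R$. It is a uniform limit of linear combinations of the
characteristic functions of the sets $m^{-1}(n+k\hat R)$. Hence the
characteristic functions $1_{g\hat R}$, $g\in P_{Q(R)}$, span a dense
subspace of $C_0(\sR)$.

\subsection{Identification of the Algebra}

\begin{defi}[\cite{CuLi}]
Take one copy of $\fA[R]$ for each $m\in R^\times$, and map the $m$-th copy
to the $lm$-th by $x\mapsto s_lxs_l^*$. The inductive limit is the
stabilization $\fA(R)$.
\end{defi}

\begin{theorem}[Cuntz--Li]
Let $\fB=C_0(\sR)\rtimes P_{Q(R)}$ and $p=1_{\hat R}$. Then
$\fA[R]\cong p\fB p$ and $\fA(R)\cong\fB$.
\end{theorem}

\begin{proof}
Let $V_g$ be the canonical unitary multipliers of $\fB$, so that
$V_gpV_g^*=1_{g\hat R}$. For $n\in R$ and $m\in R^\times$, write $T_n$ and
$D_m$ for those belonging to $x\mapsto x+n$ and $x\mapsto mx$. Then $T_n$
commutes with $p$ and $D_mpD_m^*\leq p$, so $T_np$ is a unitary and $D_mp$
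an isometry in $p\fB p$. They satisfy (i)--(iii) by the group law, and (iv)
because the cosets of $m\hat R$ partition $\hat R$. We obtain a unital
homomorphism
\[
\pi\colon\fA[R]\longrightarrow p\fB p,\qquad
\pi(u^n)=T_np,\quad\pi(s_m)=D_mp,
\]
which is injective by Theorem \ref{main}.

By the density statement above, the elements $V_gpV_h$ span a dense
subspace of $\fB$. So the products $(pV_gp)(pV_hp)$ span a dense subspace
of $p\fB p$. Every $g$ has the form $x\mapsto(kx+n)/m$ with
$k,m\in R^\times$ and $n\in R$, and then
\[
pV_gp=pD_m^*T_nD_kp=\pi(s_m^*u^ns_k).
\]
Thus $\pi$ is surjective.

Finally, $\pi_m(x)=D_m^*\pi(x)D_m$ defines an isomorphism of $\fA[R]$ onto
$p_m\fB p_m$, where $p_m=1_{m^{-1}\hat R}$. Since
$\pi_{lm}(s_lxs_l^*)=\pi_m(x)$, these maps induce an embedding
$\fA(R)\to\fB$. It is onto because $(p_m)$ is an approximate unit for
$\fB$.
\end{proof}

\addcontentsline{toc}{section}{References}

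\begin{thebibliography}{CuVe}

\bibitem[ACR]{ACR} V. \textsc{Aiello}, R. \textsc{Conti} and
S. \textsc{Rossi},
\emph{A look at the inner structure of the $2$-adic ring C*-algebra and its
automorphism groups}, arXiv:1604.06290.

\bibitem[AAP]{AAP} C. A. \textsc{Akemann}, J. \textsc{Anderson} and
G. K. \textsc{Pedersen},
\emph{Excising states of C*-algebras},
Canad. J. Math. \emph{38} (1986), 1239--1260.

\bibitem[BoEx]{BoEx} G. \textsc{Boava} and R. \textsc{Exel},
\emph{Partial crossed product description of the C*-algebras associated
with integral domains}, arXiv:1010.0967.

\bibitem[BrLi]{BrLi} C. \textsc{Bruce} and X. \textsc{Li},
\emph{Algebraic actions I. C*-algebras and groupoids}, arXiv:2209.05823.

\bibitem[Cun1]{Cun1} J. \textsc{Cuntz},
\emph{C*-algebras associated with the $ax+b$-semigroup over $\mathbb{N}$},
arXiv:math/0611541.

\bibitem[Cun2]{Cun2} J. \textsc{Cuntz},
\emph{Simple C*-algebras generated by isometries},
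Comm. Math. Phys. \emph{57} (1977), 173--185.

\bibitem[CuLi]{CuLi} J. \textsc{Cuntz} and X. \textsc{Li},
\emph{The regular C*-algebra of an integral domain}, arXiv:0807.1407.

\bibitem[CuVe]{CuVe} J. \textsc{Cuntz} and A. \textsc{Vershik},
\emph{C*-algebras associated with endomorphisms and polymorphisms of
compact abelian groups}, arXiv:1202.5960.

\bibitem[Dav]{Dav} K. R. \textsc{Davidson},
\emph{C*-Algebras by Example},
Fields Institute Monographs, Vol. 6, Amer. Math. Soc., 1996.

\bibitem[DoJo]{DoJo} D. \textsc{Dosev} and W. B. \textsc{Johnson},
\emph{Commutators on $\ell_\infty$},
Bull. London Math. Soc. \emph{42} (2010), 155--169.

\bibitem[GiSi]{GiSi} T. \textsc{Giordano} and A. \textsc{Sierakowski},
\emph{Purely infinite partial crossed products}, arXiv:1303.4483.

\bibitem[Hir]{Hir} I. \textsc{Hirshberg},
\emph{On C*-algebras associated to certain endomorphisms of discrete
groups}, New York J. Math. \emph{8} (2002), 99--109.

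\bibitem[KLQ]{KLQ} S. \textsc{Kaliszewski}, M. B. \textsc{Landstad} and
J. \textsc{Quigg},
\emph{A crossed-product approach to the Cuntz-Li algebras},
arXiv:1012.5285.

\bibitem[Li]{Li} X. \textsc{Li},
\emph{Ring C*-algebras}, arXiv:0905.4861.

\bibitem[Sun]{Sun} S. \textsc{Sundar},
\emph{Cuntz-Li relations, inverse semigroups and groupoids},
arXiv:1201.4620.

\end{thebibliography}

\end{document}
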